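\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{thm}
\def\add{\operatorname{add}}
\def\CC{\mathbb{C}}
\def\cm{\operatorname{CM}}
\def\dso{\operatorname{D^{sg}_0}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
\def\ge{\geqslant}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\lhom{\operatorname{\underline{Hom}}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\spec{\operatorname{Spec}}
\def\syz{\Omega}
\def\Tor{\operatorname{Tor}}
\def\X{\mathcal{X}}
\begin{document}
\title[Extension-closed subcategories in dimension at most two]{Extension-closed subcategories over hypersurfaces\\ of dimension at most two}
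\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a complete local hypersurface of dimension at most two over an arbitrary field, and let $\cm_0(R)$ be the category of maximal Cohen--Macaulay $R$-modules which are locally free on the punctured spectrum.
We prove that $\cm_0(R)$ has only trivial extension-closed subcategories if and only if $\spec R$ is irreducible.
This gives an affirmative answer to a question of Iima and Takahashi, with no restriction on the representation type, and yields rigidity of Tor and Ext against infinitely generated modules.
For reducible surfaces we determine the maximal extension-closed subcategories.
We also construct, in every even dimension at least four, an isolated hypersurface singularity with a nontrivial extension-closed subcategory.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and $R=k[\![x_0,\dots,x_d]\!]/(f)$ a hypersurface of dimension $d$.
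We consider the category $\cm_0(R)$ of maximal Cohen--Macaulay $R$-modules which are locally free on the punctured spectrum.
A subcategory is called {\em extension-closed} if it is closed under extensions and direct summands, and $\ext M$ stands for the smallest such subcategory containing $M$.
The extension-closed subcategories $0$, $\add R$ and $\cm_0(R)$ are said to be {\em trivial}.

Takahashi \cite{T} proved that every nonfree module in $\cm_0(R)$ generates $\cm_0(R)$ if syzygies are allowed in addition to extensions and summands, and that for $\syz^dk$ the syzygies are not needed.
Iima and Takahashi \cite{IT} listed all the extension-closed subcategories of $\cm_0(R)$ when $d\le2$, the field $k$ is uncountable and algebraically closed of characteristic zero, and $R$ has finite or countable CM-representation type.
Their proofs rest on the Auslander--Reiten quivers of these rings.
No domain in their list has a nontrivial extension-closed subcategory, which led them to ask the following.

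\begin{ques}[{\cite[Question 4.4]{IT}}]\label{q}
If $R$ is a domain and $d\le2$, is every extension-closed subcategory of $\cm_0(R)$ trivial?
\end{ques}

Our main result answers this question, and identifies the exact hypothesis.

\begin{thm}\label{A}
Let $d\le2$.
Every extension-closed subcategory of $\cm_0(R)$ is trivial if and only if $\spec R$ is irreducible.
In particular, Question \ref{q} has an affirmative answer over every field.
\end{thm}

The substance of the theorem lies in dimension two; the lower dimensions follow formally.
For surfaces we prove a more precise statement.
Write $f=f_1\cdots f_b$, where the $f_i$ are, up to units, powers of pairwise nonassociated irreducible elements.
Call a subset $I$ of $\{1,\dots,b\}$ {\em proper} if it is neither empty nor the whole set, and put
$$
f_I=\textstyle\prod_{i\in I}f_i,\qquad R_I=R/(f_I),\qquad \X_I=\{X\in\cm_0(R)\mid\Ext_R^1(X,R_I)=0\}.
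$$

\begin{thm}\label{B}
Let $d=2$.
\begin{enumerate}[\rm(1)]
\item
A nonfree module $M\in\cm_0(R)$ satisfies $\ext M=\cm_0(R)$ if and only if $M\notin\X_I$ for all proper $I$.
\item
If $b\ge2$, then there are exactly $2^b-2$ maximal members among the extension-closed subcategories other than $\cm_0(R)$, namely the $\X_I$ with $I$ proper.
\item
Every nonzero extension-closed subcategory of $\cm_0(R)$ contains $R$.
\end{enumerate}
\end{thm}

\noindent
For $k[\![x,y,z]\!]/(xy)$ the two subcategories in (2) are the nontrivial ones found in \cite[Theorem 4.2]{IT}.
We do not determine the intermediate subcategories over a general reducible surface.

Question \ref{q} is a rigidity problem.
A nonfree module $M$ with $\Ext_R^1(M,M)=0$ gives the nontrivial subcategory $\add M$.
Huneke and Wiegand \cite{HW} excluded such modules over one-dimensional hypersurface domains, whereas they exist over one-dimensional Gorenstein domains \cite{CGI,Ph}.
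More generally, Dao \cite{D} derived rigidity of Tor over hypersurfaces from the vanishing of Hochster's theta invariant.
That method compares lengths, and so concerns finitely generated modules.
Question \ref{q} is equivalent to rigidity against {\em arbitrary} modules (Lemma \ref{tower}), a property established for residue fields by Christensen, Iyengar and Marley \cite{CIM}.
We obtain the following, in which $\dso(R)$ denotes the part of the singularity category supported at the maximal ideal.

\begin{cor}\label{C}
Suppose that $d\le2$ and $\spec R$ is irreducible.
\begin{enumerate}[\rm(1)]
\item
The only extension-closed subcategories of $\dso(R)$ are $0$ and $\dso(R)$.
\item
Let $M\in\cm_0(R)$ be nonfree and let $N$ be any $R$-module.
If $\Tor^R_i(M,N)=0$ for one integer $i\ge1$, then $\Tor^R_j(X,N)=0$ for all $X\in\cm_0(R)$ and $j\ge1$; if moreover $R$ has an isolated singularity, then $N$ has finite flat dimension.
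The same holds for $\Ext$ and injective dimension.
\end{enumerate}
\end{cor}

In odd dimensions at least three, the $\mathrm{A}_1$-singularity is a domain with nontrivial extension-closed subcategories, by \cite[Theorem 3.1]{IT} and Kn\"orrer periodicity.
In even dimensions the simple singularities have none \cite{IT}, and over any even-dimensional isolated hypersurface singularity over $\CC$ the modules $\Ext^1(M,N)$ and $\Ext^2(M,N)$ have equal length for all maximal Cohen--Macaulay $M,N$ \cite{PV}.
One might therefore expect Theorem \ref{A} to extend to these rings.
It does not.

\begin{thm}\label{D}
For every even $d\ge4$ there is a $d$-dimensional isolated hypersurface singularity $R$ over $\CC$ such that $\cm_0(R)$ has a nontrivial extension-closed subcategory.
Over this ring there are $M\in\cm_0(R)$ and a countably generated module $N$ with $\Ext_R^1(M,N)=0\ne\Ext_R^2(M,N)$.
\end{thm}

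The paper is arranged as follows.
In Section 2 we reduce the problem to the study of an infinite union $Y$ of iterated self-extensions of $M$.
Section 3 contains the main argument: Auslander--Reiten duality in dimension two forces the completion of a plane section of $Y$ to decompose into cyclic modules, and the cyclic summands lift to factors of $f$.
Section 4 gives the four-dimensional example.
The results stated above are proved in Section 5.

\section{Basic notions and preliminary lemmas}

We begin by fixing our notation and recalling the known results that we use.

\begin{conv}
Throughout, $k$ is a field, $S=k[\![x_0,\dots,x_d]\!]$, $f\in S$ is a nonzero nonunit, and $R=S/(f)$ has maximal ideal $\m$.
Maximal Cohen--Macaulay modules are finitely generated, but other modules need not be.
Subcategories are nonempty and strictly full.
We write $\syz$ for the syzygy in a minimal free resolution, $\lhom$ for homomorphisms modulo those factoring through free modules, and $(-)^\vee$ for the Matlis dual.
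A module is {\em $M$-filtered} if it has a finite filtration all of whose factors are isomorphic to $M$.
The direct summands of $M$-filtered modules are closed under extensions, and hence form $\ext M$.
\end{conv}

\begin{rem}\label{facts}
Let $M\in\cm_0(R)$.
\begin{enumerate}[(1)]
\item
By \cite{E}, the module $\syz M$ has no nonzero free summand, and $\syz^2M$ is isomorphic to $M$ up to free summands.
Thus $\Ext_R^i(M,-)$ and $\Tor^R_i(M,-)$ have period two for $i\ge1$, and $\Ext_R^2(M,-)\cong\lhom_R(M,-)$.
These functors commute with direct limits.
As $\lhom_R(M,M)$ has finite length, they are killed by a power of $\m$.
\item
Let $d=2$.
Auslander--Reiten duality \cite[Lemma (3.10)]{Y} gives $\lhom_R(N,M)^\vee\cong\Ext_R^1(M,N)$ for $N\in\cm_0(R)$, the translation being the identity in this dimension.
Since $\syz^2M\cong M$ stably, we get an isomorphism
\begin{equation}\label{ar}
\Ext_R^2(N,M)\cong\Ext_R^1(M,N)^\vee,\quad\text{natural in }N\in\cm_0(R).
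\end{equation}
\item
An extension-closed subcategory of $\cm_0(R)$ which contains $R$ and a nonfree module, and is closed under syzygies, equals $\cm_0(R)$.
This is a case of the classification of resolving subcategories in \cite[Main Theorem (1)]{T}.
\item
If a module $Y$ is the union of a chain $0=Y_0\subseteq Y_1\subseteq\cdots$ with $\Ext_R^1(Y_{m+1}/Y_m,N)=0$ for all $m$, then $\Ext_R^1(Y,N)=0$.
This is Eklof's lemma \cite[Lemma 1]{ET}.
\end{enumerate}
\end{rem}

The next construction is a countable form of the one in \cite{ET}.

\begin{dfn}
A {\em tower} over $M\in\cm_0(R)$ is a chain $M=X_0\subseteq X_1\subseteq\cdots$ such that, for each $m$, the module $X_{m+1}/X_m$ is $M$-filtered and the map
$$
\Ext_R^1(M\oplus X_m,X_m)\to\Ext_R^1(M\oplus X_m,X_{m+1})
$$
is zero.
Towers exist: take for $X_{m+1}$ the extension of $(M\oplus X_m)^{\oplus a}$ by $X_m$ defined by $a$ generators of the module on the left.
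\end{dfn}

The union of a tower decides whether $M$ generates $\cm_0(R)$.

\begin{lem}\label{tower}
Let $Y$ be the union of a tower over $M\in\cm_0(R)$.
Then $\Ext_R^1(M,Y)=0$.
If $M$ is nonfree, then $\ext M=\cm_0(R)$ if and only if $\Ext_R^2(M,Y)=0$.
\end{lem}

\begin{proof}
The first assertion follows by taking the direct limit.
It implies that $\Ext_R^1(X,Y)=0$ for all $X\in\ext M$.
Taking $X=\syz M$ gives the `only if' part.

Suppose $\Ext_R^2(M,Y)=0$.
Then the inclusion $M\to X_m$ factors through a free module for some $m$.
By Remark \ref{facts}(1) there is an exact sequence $0\to M\to F\to\syz M\to0$ with $F\ne0$ free, and $M\to X_m$ extends to $F$ because $\Ext_R^1(\syz M,R)=0$.
Hence the pushout of $F\leftarrow M\to X_m$ is isomorphic to $X_m\oplus\syz M$.
It is also an extension of $X_m/M$ by $F$, and so is isomorphic to $F\oplus X_m/M$.
By the Krull--Schmidt theorem, $\syz M$ is a direct summand of $X_m/M$.
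Therefore $\syz M$, $F$ and $R$ lie in $\ext M$.
The horseshoe lemma shows that the modules $X\in\cm_0(R)$ with $\syz X\in\ext M$ form an extension-closed subcategory.
It contains $M$, so $\ext M$ is closed under syzygies.
Now apply Remark \ref{facts}(3).
\end{proof}

We need two substitutes for Nakayama's lemma.

\begin{lem}\label{nak}
Let $x,y\in\m$, and let $N$ be an $R$-module such that $x$ is injective on $N$ and $y$ is injective on $N/xN$.
\begin{enumerate}[\rm(1)]
\item
Let $M\in\cm_0(R)$ and $i\ge1$.
If $\Ext_R^i(M,N/(x,y)N)=0$, then $\Ext_R^i(M,N)=0$.
\item
If $N=(x,y)N$, then $\Ext_R^i(N,T)=0$ for all $i$ and all finitely generated $R$-modules $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $y$ is surjective and nilpotent on $\Ext_R^i(M,N/xN)$, so this module is zero.
The same argument then applies to $x$ and $\Ext_R^i(M,N)$.

(2) We have $\Ext_R^i(N,T)\cong\Tor^R_i(N,T^\vee)^\vee$, and the functors $\Tor^R_i(-,T^\vee)$ take values in $\m$-power torsion modules.
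As $y$ is bijective on $N/xN$, they all vanish on $N/xN$.
Hence $x$ is bijective on $\Tor^R_i(N,T^\vee)$, which is therefore zero.
\end{proof}

Next we compute extensions between the modules defined by factors of $f$.

\begin{lem}\label{cyc}
Let $f=gh$ in $S$, and let $g'$ divide $f$.
\begin{enumerate}[\rm(1)]
\item
One has $\Ext_R^1(S/(g),S/(g))=0$ if and only if $g,h$ have no common nonunit factor.
In this case, $\Ext_R^1(S/(g),S/(g'))=0$ if and only if one of $g,g'$ divides the other.
\item
Let $d=2$.
For each proper $K$ there is $G_K\in\cm_0(R)$ with $\Ext_R^2(G_K,R_K)\ne0$ such that, for proper $J$, one has $G_K\in\X_J$ if and only if $J\subseteq K$ or $K\subseteq J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The resolution $\cdots\xrightarrow{h}R\xrightarrow{g}R$ of $S/(g)$ gives
$$
\Ext_R^1(S/(g),S/(g'))\cong(g':_Sh)/(g,g'),\qquad\Ext_R^2(S/(g),S/(g'))\cong(g':_Sg)/(h,g').
$$
The first assertion follows.
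If $g,h$ have no common factor, then $(g':_Sh)$ is generated by $\gcd(g,g')$.
As $S$ is local, this ideal equals $(g,g')$ exactly when one of $g,g'$ divides the other.

(2) Put $g=f_K$ and $h=f/g$.
Choose $a\in S$ such that $g,h,a$ is a regular sequence, and set $N=S/(g,a)$ and $G_K=(g,a)R$.
Since $N$ has depth one, $G_K$ is maximal Cohen--Macaulay.
If $\p\ne\m$ is in the support of $N$, then $h\notin\p$, so $(G_K)_\p=aR_\p$ is free.
Thus $G_K\in\cm_0(R)$.
Put $E^i=\Ext_R^i(R_K,R_J)$.
From $0\to R_K\xrightarrow{a}R_K\to N\to0$ we get an exact sequence
$$
E^1\xrightarrow{a}E^1\to\Ext_R^1(G_K,R_J)\to E^2\xrightarrow{a}E^2\to\Ext_R^2(G_K,R_J).
$$
If $J,K$ are incomparable, then $E^1\ne0$, and $G_K\notin\X_J$ by Nakayama's lemma.
If they are comparable, then $E^1=0$ and $E^2\cong S/(f_{J\cap K},f/f_{J\cup K})$.
The latter is a nonzero module on which $a$ is regular, so $\Ext_R^1(G_K,R_J)=0\ne\Ext_R^2(G_K,R_J)$.
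\end{proof}

\section{On surfaces with a split plane section}

In this section $d=2$.
Put $V=k[\![y]\!]$, $P=V[\![x]\!]$ and $S=P[\![z]\!]$.
A monic polynomial in $z$ is {\em distinguished} if its other coefficients are nonunits.
We assume that $f\in P[z]$ is distinguished of degree $n$ and that, with a bar denoting reduction modulo $x$,
\begin{equation}\tag{$\ast$}\label{split}
\overline f=(z-c_1)\cdots(z-c_n),\qquad c_i\in yV.
\end{equation}
The $c_i$ need not be distinct.
We fix a tower $(X_m)$ over a nonzero module $M\in\cm_0(R)$, with union $Y$.
Maximal Cohen--Macaulay $R$-modules are free over $P$.
Hence the inclusions in the tower split over $P$, and $Y$ is $P$-free.

The following lemma is where the duality special to dimension two enters.

\begin{lem}\label{key}
Let $\iota:X_m\to X_{m+1}$ be the inclusion.
Then the map
$$
\Ext_{\overline R}^1(\overline X_{m+1},\overline X_m)\to\Ext_{\overline R}^1(\overline X_m,\overline X_{m+1}),\qquad\xi\mapsto\iota_*\iota^*\xi
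$$
is zero.
\end{lem}

\begin{proof}
Write $X=X_m$ and $X'=X_{m+1}$.
By definition $\iota_*:\Ext_R^1(X,X)\to\Ext_R^1(X,X')$ is zero.
By \eqref{ar}, so is its dual $\iota^*:\Ext_R^2(X',X)\to\Ext_R^2(X,X)$.
For $A,B\in\cm_0(R)$, the sequence $0\to B\xrightarrow{x}B\to\overline B\to0$ and the identification $\Ext_R^1(A,\overline B)=\Ext_{\overline R}^1(\overline A,\overline B)$ give a natural exact sequence
$$
\Ext_R^1(A,B)\xrightarrow{\rho}\Ext_{\overline R}^1(\overline A,\overline B)\xrightarrow{\partial}\Ext_R^2(A,B).
$$
We have $\partial\iota^*\xi=\iota^*\partial\xi=0$, so $\iota^*\xi=\rho(\zeta)$ for some $\zeta\in\Ext_R^1(X,X)$.
Then $\iota_*\iota^*\xi=\rho(\iota_*\zeta)=0$.
\end{proof}

We apply this to extensions of rank one.
Put $p_i=(z-c_1)\cdots(z-c_i)$ for $0\le i\le n$.
For a $V$-torsion-free $\overline R$-module $L$, set $L_i=\{v\in L\mid p_iv=0\}$.
Then $0=L_0\subseteq\cdots\subseteq L_n=L$, each $L/L_i$ is $V$-torsion-free, and $(z-c_i)L_i\subseteq L_{i-1}$.
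Put
$$
N=\overline Y,\qquad W=N/yN,\qquad W_i=N_i/yN_i\subseteq W.
$$

\begin{lem}\label{dich}
Let $1\le i\le n$ and $j\ge1$.
If $z^j$ kills some element of $W_i\setminus W_{i-1}$, then $z^{j-1}W_{i-1}\subseteq z^jW_i$.
\end{lem}

\begin{proof}
Let $v\in N_i$ represent such an element, and let $w\in N_{i-1}$.
Put $t=z-c_i$.
Choose $m$ such that $L=\overline X_m$ contains $v,w$ and $t^jv\in yL$, and put $L'=\overline X_{m+1}$.
The $V$-module $L'/L'_{i-1}$ is free, and the class of $v$ in it is not divisible by $y$.
So there is a $V$-linear map $\lambda:L'\to V$ with $\lambda(L'_{i-1})=0$ and $\lambda(v)=1$.
Define $\eta:L'\to L$ by $\eta(a')=\lambda(a')w$, and let $z$ act on $E=L\oplus L'$ by
$$
z(a,a')=(za+\eta(a'),\,za').
$$
The submodule $L_{i-1}\oplus L'_{i-1}$ is killed by $p_{i-1}$.
The quotient by it is the direct sum of the $V[z]$-modules $L/L_{i-1}$ and $L'/L'_{i-1}$, which are killed by $\overline f/p_{i-1}$.
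Hence $E$ is an $\overline R$-module, and defines a class in $\Ext_{\overline R}^1(L',L)$.

By Lemma \ref{key}, the extension of $L$ by $L'$ defined by $\eta|_L$ splits.
This means that there is a $V$-linear map $u:L\to L'$ with $zu-uz=\eta|_L$.
On $L_{i-1}$ the map $u$ commutes with $z$, whence $u(L_{i-1})\subseteq L'_{i-1}$.
Since $tv\in L_{i-1}$, we get $tu(v)=u(tv)+w\in L'_{i-1}$, so that $u(v)\in L'_i$.
Multiplying by $t^{j-1}$ gives $t^ju(v)=u(t^jv)+t^{j-1}w$.
Reducing modulo $y$, we see that the class of $z^{j-1}w$ lies in $z^jW_i$.
\end{proof}

Our next aim is to turn Lemma \ref{dich} into a direct sum decomposition.
Its shape is suggested by the rigid $\Delta$-filtered modules of Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR} and by the cluster tilting objects of \cite{BIKR}.
Here the modules have infinite rank, and we argue directly.

\begin{dfn}
Call an $\overline R$-module {\em complete} if it is $V$-torsion-free and $y$-adically complete and separated.
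A {\em frame} of a complete module $L$ is a family of pairs $(e_\alpha,g_\alpha)$, where $e_\alpha\in L$ and $g_\alpha\in V[z]$ is distinguished of degree $n_\alpha\ge1$, such that:
\begin{enumerate}[(a)]
\item
$g_\alpha e_\alpha=0$ for all $\alpha$;
\item
the $g_\alpha$ are totally ordered by divisibility;
\item
the classes of the $z^se_\alpha$ with $0\le s<n_\alpha$ form a $k$-basis of $L/yL$.
\end{enumerate}
A frame identifies $L$ with the $y$-adic completion of $\bigoplus_\alpha V[z]/(g_\alpha)$, because a map of complete modules which is bijective modulo $y$ is bijective.
\end{dfn}

\begin{lem}\label{frame}
Let $L'\subseteq L$ be complete modules with $L/L'$ torsion-free over $V$.
Suppose that $tL\subseteq L'$, where $t=z-c$ with $c\in yV$.
Put $U'=L'/yL'\subseteq U=L/yL$, and assume that $z^{j-1}U'\subseteq z^jU$ whenever $z^j$ kills an element of $U\setminus U'$.
If $L'$ has a frame, then so does $L$.
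\end{lem}

\begin{proof}
If $U=U'$, a frame of $L'$ is a frame of $L$.
Otherwise let $j\ge1$ be the least integer such that $z^j$ kills an element of $U\setminus U'$.
Take a frame $(e_\alpha,g_\alpha)$ of $L'$.
Call $\alpha$ {\em long} if $n_\alpha\ge j$ and {\em short} otherwise.
Let $L^\circ$ be the closed submodule generated by the $e_\alpha$ with $\alpha$ short, and $U^\circ$ its image in $U'$.
By (b), $g_\alpha L^\circ=0$ for every long $\alpha$.

Let $w\in U'$.
By assumption $z^{j-1}(w-zw_1)=0$ for some $w_1\in U$.
Every element of $U'$ killed by $z^{j-1}$ lies in $zU'+U^\circ$.
Hence $U'=zU+U^\circ$, and completeness gives $L'=tL+L^\circ$.
For long $\alpha$ we may alter $e_\alpha$ by an element of $L^\circ$ and still have a frame.
So we may assume that $e_\alpha=tu_\alpha$ with $u_\alpha\in L$ for every long $\alpha$.

Multiplication by $z$ induces a map $U/U'\to U'/zU'$, which sends the classes of the $u_\alpha$ to independent elements.
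We can thus add elements $v_\beta\in L$ so that the classes of the $u_\alpha$ and $v_\beta$ form a basis of $U/U'$.
Each $tv_\beta$ is congruent modulo $L^\circ$ to a convergent sum $\sum r_\alpha e_\alpha$ over long $\alpha$, with $r_\alpha\in V[z]$.
Subtracting $\sum r_\alpha u_\alpha$ from $v_\beta$, we may assume that $tv_\beta\in L^\circ$.

If $j=1$, then $L^\circ=0$, and the pairs $(u_\alpha,tg_\alpha)$ and $(v_\beta,t)$ form a frame of $L$.
Let $j\ge2$.
Let $H$ be the quotient of $U^\circ$ by $zU^\circ$ and the elements killed by $z^{j-2}$.
The classes of the $e_\gamma$ with $n_\gamma=j-1$ form a basis of $H$.
The classes of the $tv_\beta$ are linearly independent in $H$.
Indeed, otherwise a nontrivial combination $v\in U$ of the $v_\beta$ satisfies $z^{j-2}(zv-zw)=0$ for some $w\in U^\circ$, so that $z^{j-1}$ kills $v-w\in U\setminus U'$, against the choice of $j$.

The $g_\gamma$ of degree $j-1$, if there are any, are all equal to one polynomial $g$, and $gL^\circ=0$.
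We may therefore replace some of the pairs $(e_\gamma,g)$ by the pairs $(tv_\beta,g)$, so as to obtain a basis of $H$ again.
The result is a frame of $L'$, since lifts of a basis of $H$ freely generate, over $k[z]/(z^{j-1})$, a complement in $U^\circ$ to the blocks of size less than $j-1$.
In this frame, replace each $(tu_\alpha,g_\alpha)$ by $(u_\alpha,tg_\alpha)$ and each $(tv_\beta,g)$ by $(v_\beta,tg)$.
Condition (a) is clear, and (c) holds for $L$ by the choice of the $u_\alpha$ and $v_\beta$.
Finally, (b) holds because the unchanged polynomials have degree at most $j-1$ and divide $g$ and the long $g_\alpha$, while $tg$ divides $tg_\alpha$.
\end{proof}

We now return to the surface.
Let $\widehat Y$ be the $(x,y)$-adic completion of $Y$.

\begin{thm}\label{str}
\begin{enumerate}[\rm(1)]
\item
For all finitely generated direct summands $T,T'$ of $\widehat Y$ one has $\Ext_R^1(M,T)=0=\Ext_R^1(T,T')$.
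\item
The module $R$ is a direct summand of $X_m$ for some $m$.
\item
If $\Ext_R^2(M,Y)\ne0$, then $\widehat Y$ has a direct summand isomorphic to $S/(g)$, where $g\in P[z]$ is a distinguished divisor of $f$ with $0<\deg g<n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) In a $P$-basis of $Y$, the module $\widehat Y$ consists of the sequences in $P$ which tend to zero.
So $x,y$ is a regular sequence on $\widehat Y$, the module $\widehat Y/x\widehat Y$ is the $y$-adic completion $\widehat N$ of $N$, and $\widehat Y/(x,y)\widehat Y=W$.
It follows that $Q=\widehat Y/Y$ satisfies the hypotheses of Lemma \ref{nak}, with $Q=(x,y)Q$.
Thus $\Ext_R^1(M,Q)=0$, and Lemma \ref{tower} gives $\Ext_R^1(M,\widehat Y)=0$.
By Remark \ref{facts}(4),
\begin{equation}\label{yy}
\Ext_R^1(Y,\widehat Y)=0.
\end{equation}
In particular $\Ext_R^1(M,T)=0=\Ext_R^1(Y,T')$.
Since $\Ext_R^1(Q,T')=0$ by Lemma \ref{nak}(2), we get $\Ext_R^1(\widehat Y,T')=0$, and hence $\Ext_R^1(T,T')=0$.

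(2) and (3).
As the modules $N_i/N_{i-1}$ are $V$-torsion-free, the completions form a chain $0=\widehat N_0\subseteq\cdots\subseteq\widehat N_n=\widehat N$ of complete modules with torsion-free factors, and $\widehat N_i/y\widehat N_i=W_i$.
Lemmas \ref{dich} and \ref{frame} show, by induction on $i$, that $\widehat N$ has a frame $(e_\alpha,g_\alpha)$.
Note that $n_\alpha\le n$, because $z^nW=0$.

\begin{claim*}
For each $\alpha$, the module $\widehat Y$ has a direct summand $S/(g)$, where $g\in P[z]$ is a distinguished divisor of $f$ of degree $n_\alpha$.
\end{claim*}

\begin{proof}[Proof of Claim]
Put $\Lambda=\End_R(\widehat Y)$.
Maps from $Y$ to $\widehat Y$ or to $\widehat N$ extend uniquely to $\widehat Y$.
Hence $\Lambda=\Hom_R(Y,\widehat Y)$ and $\End_R(\widehat N)=\Hom_R(Y,\widehat N)$, and \eqref{yy} yields $\Lambda/x\Lambda\cong\End_R(\widehat N)$.
The ring $\Lambda$ is $x$-adically complete and separated, since $\widehat Y$ is so and $x$ is regular on $\widehat Y$.
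Therefore the projection of $\widehat N$ onto its summand $V[z]/(g_\alpha)$ lifts to an idempotent of $\Lambda$.
Its image $T$ is $x$-adically separated, $x$ is regular on $T$, and $T/xT\cong V[z]/(g_\alpha)$.
It follows that $T$ is cyclic over $R$ and free of rank $n_\alpha$ over $P$.
Thus $T\cong P[z]/(g)$ for a monic lift $g$ of $g_\alpha$, and $g$ divides $f$ because $fT=0$.
\end{proof}

The punctured spectrum of $R$ is connected, so $M$ has constant positive rank on it.
Hence $\overline M$ is a faithful $\overline R$-module.
The $g_\alpha$ of largest degree kills $\widehat N\supseteq\overline M$, and so has degree $n$.
By the claim there is a surjection $\widehat Y\to R$.
As $\widehat Y=Y+\m\widehat Y$, it is surjective on some $X_m$.
This proves (2).

If $n_\alpha=n$ for all $\alpha$, then $W$ is free over $k[z]/(z^n)=R/(x,y)$.
As $R$ is Gorenstein, this gives $\Ext_R^2(M,W)=0$, and then $\Ext_R^2(M,Y)=0$ by Lemma \ref{nak}(1).
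So in the situation of (3) some $n_\alpha$ is less than $n$, and the claim applies.
\end{proof}

\section{On a four-dimensional isolated singularity}

In this section we exhibit a module whose iterated self-extensions never acquire a free summand, in contrast with Theorem \ref{str}(2).

\begin{thm}\label{ex}
Let $S=\CC[\![x_1,\dots,x_5]\!]$, $\ell=x_1+\cdots+x_5$ and $f=x_1^4+\cdots+x_5^4-\ell^4$.
Then $R=S/(f)$ has an isolated singularity, and there is a nonzero module $M\in\cm_0(R)$ with $R\notin\ext M$.
\end{thm}

\begin{proof}
At a nonzero critical point of $f$ we would have $\ell\ne0$ and $x_i=\omega_i\ell$ with $\omega_i^3=1$, so that $\omega_1+\cdots+\omega_5=1$.
Reduction modulo $1-e^{2\pi\sqrt{-1}/3}$ would give $5\equiv1\pmod3$.
Hence the singularity is isolated.

Put $q_i=x_i^2$ for $i\le5$ and $q_6=\sqrt{-1}\,\ell^2$, so that $f=\sum q_i^2$.
Let $C$ be the complex Clifford algebra on anticommuting odd generators $\gamma_1,\dots,\gamma_6$ with $\gamma_i^2=1$.
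It is the endomorphism algebra of a $\mathbb{Z}/2$-graded vector space of dimension $4+4$.
The odd operator $\delta=\sum q_i\gamma_i$ satisfies $\delta^2=f$.
It is thus a matrix factorization of $f$; let $M$ be the corresponding module.
Denote by $\n$ the maximal ideal of $S$.

\begin{claim*}
If $\xi\in C\otimes S$ is odd and $\delta\xi+\xi\delta\in C\otimes\n^4$, then $\xi\in C\otimes\n^2$.
\end{claim*}

\begin{proof}[Proof of Claim]
The graded commutator with $\delta$ is a derivation sending $\gamma_i$ to $2q_i$.
In the basis of ordered monomials in the $\gamma_i$, it is twice the differential of the Koszul complex of $q_1,\dots,q_6$.
It raises the degree of coefficients by two, so the parts of $\xi$ with coefficients of degree at most one are Koszul cycles.
The ideal $(q_1,\dots,q_6)$ has grade five.
Hence cycles of homological degree $3$ or $5$ are boundaries, and have coefficients in $\n^2$.
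It remains to show that the $q_i$ have no nonzero linear syzygy; this also excludes constant ones.
Suppose $\sum a_iq_i=0$ with the $a_i$ linear, and write $a_6=\sum u_ix_i$.
The coefficients of the squarefree cubic monomials give $u_r+u_s+u_t=0$ for all distinct $r,s,t$.
So $a_6=0$, and then all the $a_i$ vanish because $q_1,\dots,q_5$ is a regular sequence of quadrics.
\end{proof}

We show by induction that each $M$-filtered module is given by a block upper triangular matrix factorization $\Delta$ with diagonal blocks $\delta$ and all entries in $\n^2$.
Let $X$ be given by such a $\Delta$, and let $0\to X\to E\to M\to0$ be exact.
By the horseshoe lemma over $S$, the module $E$ is given by a factorization $\left(\begin{smallmatrix}\Delta&\xi\\0&\delta\end{smallmatrix}\right)$, where $\Delta\xi+\xi\delta=0$.
The blocks $\xi_r$ of the column $\xi$ satisfy
$$
\delta\xi_r+\xi_r\delta=-\textstyle\sum_{s>r}\Delta_{rs}\xi_s.
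$$
By the claim and descending induction on $r$, they all have entries in $\n^2$, as required.
A module given by a matrix factorization without unit entries has no nonzero free summand \cite[Corollary 6.3]{E}.
Therefore $R\notin\ext M$.
\end{proof}

\section{Proofs of the main theorems}

It remains to remove the hypothesis \eqref{split} and to assemble the results.

\begin{proof}[Proof of Theorem \ref{B}]
After an automorphism of $S$, Weierstrass preparation allows us to assume that $S=k[\![x,y,z]\!]$ and that $f\in k[\![x,y]\!][z]$ is distinguished, of degree $n$ say.
Let $V'$ be the integral closure of $V=k[\![y]\!]$ in a splitting field of $f(0,y,z)$ over $k(\!(y)\!)$.
It is finite free over $V$, and is isomorphic to $k'[\![y']\!]$ for some field $k'$.
We indicate the functor $-\otimes_VV'$ by a prime.
The hypersurface $R'=S'/(f)$ satisfies \eqref{split}.
Let $(X_m)$ be a tower over a nonzero $M\in\cm_0(R)$, with union $Y$.
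Since $R'$ is finite free over $R$, we have $M'\in\cm_0(R')$, and $(X'_m)$ is a tower over $M'$ with union $Y'$.

(3) By Theorem \ref{str}(2), $R'$ is a direct summand of some $X'_m$.
Restricting scalars gives $R\in\add X_m\subseteq\ext M$.

(1) Each $\X_I$ with $I$ proper is extension-closed, and does not contain $\syz G_I$ by Lemma \ref{cyc}(2).
This shows the `only if' part.
Conversely, let $M$ be nonfree with $\ext M\ne\cm_0(R)$.
By Lemma \ref{tower} we have $\Ext_R^2(M,Y)\ne0$, and hence $\Ext_{R'}^2(M',Y')\ne0$.
Theorem \ref{str}(3) gives a factorization $f=gh$ into distinguished polynomials of positive degree over $V'[\![x]\!]$ such that $S'/(g)$ is a direct summand of $\widehat{Y'}$.

We descend this factorization to $S$.
Each automorphism $\sigma$ of $V'$ over $V$ acts semilinearly on $\widehat{Y'}$, so $S'/(\sigma g)$ is a direct summand as well.
By Theorem \ref{str}(1) and Lemma \ref{cyc}(1), the elements $g,h$ have no common factor in $S'$, and one of $g,\sigma g$ divides the other.
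Being distinguished of the same degree, $g$ and $\sigma g$ are equal.
Thus $g$ and $h$ are fixed by every $\sigma$.
The fixed field of all the $\sigma$ is purely inseparable over $k(\!(y)\!)$.
Hence $g^q,h^q\in S$, where $q$ is $1$ or a power of the characteristic.
These are nonunits of $S$ with no common factor, and their product is $f^q$.
So $g^q$ is associated to $f_I^q$ for a proper $I$, and $g$ is associated to $f_I$ in the factorial ring $S'$.
Finally, Theorem \ref{str}(1) gives
$$
\Ext_R^1(M,R_I)\otimes_RR'\cong\Ext_{R'}^1(M',S'/(g))=0,
$$
whence $M\in\X_I$.

(2) Suppose that an extension-closed subcategory is contained in no $\X_I$.
Choose in it a module outside $\X_I$ for each proper $I$.
Their direct sum is nonfree and generates $\cm_0(R)$ by (1).
It remains to check that $\X_I\not\subseteq\X_J$ for distinct proper $I,J$.
Let $K$ be $I$ if $I,J$ are incomparable, $I\setminus J$ if $J\subsetneq I$, and the complement of $J\setminus I$ if $I\subsetneq J$.
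Then $K$ is proper, and is comparable with $I$ but not with $J$.
By Lemma \ref{cyc}(2), the module $G_K$ belongs to $\X_I$ but not to $\X_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\spec R$ is reducible, and take a proper $I$.
If $d=2$, then $\X_I$ is nontrivial by Lemma \ref{cyc}(2).
If $d=1$, then $R_I\in\cm_0(R)$, and $\add R_I$ is a nontrivial extension-closed subcategory by Lemma \ref{cyc}(1).

Suppose that $\spec R$ is irreducible.
We have to show that $\ext M=\cm_0(R)$ for every nonfree $M\in\cm_0(R)$.
For $d=2$ this is Theorem \ref{B}(1), as there is no proper subset.
We proceed by descending induction on $d$.
Let $d\le1$, and put $A=R[\![x]\!]$, whose spectrum is irreducible.
The $A$-module $M$ has depth $d$, and has projective dimension at most one locally on the punctured spectrum.
Hence $L=\syz_AM$ lies in $\cm_0(A)$.
Let $Y$ be the union of a tower over $M$.
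By Rees' lemma,
$$
\Ext_A^i(L,Y[\![x]\!])\cong\Ext_A^{i+1}(M,Y[\![x]\!])\cong\Ext_R^i(M,Y)\qquad(i\ge1).
$$
This vanishes for $i=1$.
The induction hypothesis gives $\syz_AL\in\ext L$, so it vanishes for $i=2$ as well.
Lemma \ref{tower} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(1) The category $\dso(R)$ is triangle equivalent to the stable category of $\cm_0(R)$.
The preimage in $\cm_0(R)$ of an extension-closed subcategory is extension-closed, so Theorem \ref{A} applies.

(2) The modules $X\in\cm_0(R)$ with $\Tor^R_i(X,N)=0$ form an extension-closed subcategory containing $M$, which is $\cm_0(R)$ by Theorem \ref{A}.
By periodicity, $\Tor^R_j(X,N)$ is isomorphic to $\Tor^R_i(X,N)$ or $\Tor^R_i(\syz X,N)$, and so it vanishes.
If $R$ has an isolated singularity, then $\syz^dL\in\cm_0(R)$ for every finitely generated $L$.
Hence $\Tor^R_{d+1}(L,N)=0$, and $N$ has flat dimension at most $d$.
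The argument for $\Ext$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $R$ and $M$ be as in Theorem \ref{ex}, and let $Y$ be the union of a tower over $M$.
By Lemma \ref{tower}, $\Ext_R^1(M,Y)=0\ne\Ext_R^2(M,Y)$.
The modules $X$ with $\Ext_R^1(X,Y)=0$ thus form an extension-closed subcategory of the stable category of $\cm_0(R)$, which contains $M\ne0$ but not $\syz M$.
By Kn\"orrer periodicity \cite{K}, this stable category is triangle equivalent to that of the isolated singularity defined by $f+u_1v_1+\cdots+u_rv_r$, which has dimension $4+2r$.
Taking preimages, we obtain a nontrivial extension-closed subcategory of modules in each of these dimensions.
For any nonfree module in it, Lemma \ref{tower} provides the required countably generated module.
\end{proof}

\end{document}
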